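\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\title{Entanglement of Gapped Frustration-Free Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof:} \rm}{\hfill $\Box$ \medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\maketitle
\begin{abstract}
The ground state of a frustration-free spin chain with gap $\Delta$ has
been conjectured to have entanglement entropy $O(\Delta^{-1/2})$, and
chains reaching this order were found in \cite{ABHHT26}.\\
We disprove the conjecture, using chains of fixed local dimension whose
entropy is at least $\Delta^{-2/3}$ up to logarithms. We also show that
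at a fixed gap the entropy can grow like $\log^2 d$ with the local
dimension $d$, so no area law linear in $\log d$ holds.
\end{abstract}

\section{Introduction}
Consider a row of $N$ sites, each a Hilbert space of dimension at most
$d$. Let $H=\sum_{i<N}h_i$, where $0\le h_i\le 1$ acts on the sites $i$
and $i+1$. The chain is \emph{frustration-free} if $\ker H\neq 0$. We
always require $\ker H$ to be spanned by one unit vector, the
\emph{ground state}. The \emph{gap} is the least positive eigenvalue of
$H$. The \emph{entropy} at a cut is the von Neumann entropy of the
restriction of the ground state to the sites left of the cut. We write
$S(d,\Delta)$ for the supremum of this entropy over all cuts of all
frustration-free chains with gap at least $\Delta$.

The area law of Hastings \cite{H07} says that $S(d,\Delta)$ is finite. Up
to logarithmic factors it is at most $\Delta^{-1}\log^3 d$
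\cite{AKLV13,Hu14}. Two stronger bounds have remained open.
\begin{itemize}
\item[(A)] \emph{For fixed $d$, $S(d,\Delta)=O(\Delta^{-1/2})$.} This
conjecture is stated, for example, in section 3 of \cite{ABHHT26}. It is
supported by the bound $O(\Delta^{-1/2})$ on the correlation length
\cite{GHu16} and by the special cases in \cite{GM16}. The first chains
with entropy polynomial in $1/\Delta$ appeared in \cite{GH10,I10}, and
the order $\Delta^{-1/2}$ was reached in \cite{ABHHT26}.
\item[(B)] \emph{For fixed $\Delta$, $S(d,\Delta)=O(\log d)$.} This
question arises when a lattice is cut into slices and treated as a chain
\cite{ALV12,AHLNSV14}. The four-site example of \cite{AHLNSV14} obeys
(B), and the two-dimensional area law of \cite{O26} concerns a fixed
local dimension. We know of no earlier lower bound that is superlinear
in $\log d$.
\end{itemize}
We show that both bounds are false. For all large $d$ and small
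$\Delta$,
\[
S(d,\Delta)\ \ge\ \frac{\Delta^{-2/3}\,\log^2 d}{\log^C(1/\Delta)}
\]
(theorem \ref{main}). The counterexample to (B) is short and translation
invariant (theorem \ref{logd}). We do not determine the optimal exponents
of $\Delta$ and $\log d$.

The counterexample to (A) resembles Meyerovitch's treatment of the Dyck
shift \cite{M04}. There, a measure is built in two layers: a symmetric
random word of brackets, and colours attached to its matched pairs. The
measure is invariant under local replacements of words. It is identified
by conditioning on finite windows, where invariance forces the uniform
distribution. We build a ground state in two similar layers, with
matched brackets carrying entries from the same rows of a matrix. Our
proof of the gap also uses conditioning.
Coloured brackets were used for entangled ground states before, in
\cite{MS16}.

\subsection{Definition of the Determinant State}
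Let $q\ge 53$ be a prime, $\F$ the field with $q$ elements, and $\chi$
its quadratic character, with $\chi(0)=0$. Let $\mathcal{M}$ be the
Hilbert space of complex functions on the $n\times n$ matrices over $\F$.
We regard it as a row of $n$ sites of dimension $q^n$, one for each
column. The \emph{determinant state} is the unit vector
\[
\Psi(X)=|GL_n(\F)|^{-1/2}\,\chi(\det X).
\]
It is fixed by the unitary representation
\[
(U_g\psi)(X)=\chi(\det g)\,\psi(Xg),\qquad g\in GL_n(\F).
\]
For $1\le j<n$, let $G_j\subset GL_n(\F)$ be the copy of $G=GL_2(\F)$ on
the coordinates $j,j+1$. Put
\[
P_j=\frac1{|G|}\sum_{g\in G_j}U_g,\qquad h_j=1-P_j,\qquad
H_{\det}=\sum_{j<n}h_j.
\]
The $h_j$ are translates of one projection on two adjacent sites. Below,
$c$ and $C$ denote positive absolute constants, which may change from
line to line.

\section{A Constant Gap Does Not Imply Entropy $O(\log d)$}
Angles between the fixed spaces of subgroups were used in
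\cite{DJ02,K11} to prove property (T). The same criterion was used for
spin chains in \cite{FNW92}. In this section we compute the entropy of
$\Psi$, and then apply this criterion to $H_{\det}$.

\begin{lemma}\label{schmidt}
The entropy of $\Psi$ between the first $k$ columns and the others is at
least $k(n-k)\log q$.
\end{lemma}
\begin{proof}
For each $k$-dimensional subspace $W\subset\F^n$, fix an $n\times k$
matrix $Y_W$ whose columns span $W$. Let $\phi_W(Y_Wg)=\chi(\det g)$ for
$g\in GL_k(\F)$, and let $\phi_W$ vanish on all other $n\times k$
matrices. For an $n\times(n-k)$ matrix $Z$, let
$\eta_W(Z)=\chi(\det(Y_W|Z))$. Then $\Psi$ is proportional to
$\sum_W\phi_W\otimes\eta_W$. The norms of $\phi_W$ and $\eta_W$ do not
depend on $W$, and the $\phi_W$ have disjoint supports.

Suppose $W\ne W'$, and choose a basis of $\F^n$ containing bases of both.
Let $a\in GL_n(\F)$ multiply one basis vector in $W\setminus W'$ by a
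non-square and fix the others. It acts trivially on $\F^n/W$, and with
non-square determinant on $\F^n/W'$. Hence $\eta_W(aZ)=\eta_W(Z)$ and
$\eta_{W'}(aZ)=-\eta_{W'}(Z)$, so $\eta_W\perp\eta_{W'}$.

The entropy is therefore the logarithm of the number of subspaces $W$.
This number is at least $q^{k(n-k)}$.
\end{proof}

\begin{lemma}\label{angle}
Let $P$ be the projection on the intersection of the ranges of $P_j$ and
$P_{j+1}$. Then $\|P_jP_{j+1}-P\|\le\sqrt{3/q}$.
\end{lemma}
\begin{proof}
We may take $j=1$. The groups $G_1,G_2$ generate $GL_3(\F)$, and $P$ is
the average over this group. So $P_1P_2-P$ comes from the group algebra
of $GL_3(\F)$, and it suffices to bound it in the regular representation.

The groups $G_1$ and $G_2$ are the stabilizers of $(e_3,e_3^*)$ and
$(e_1,e_1^*)$. Both coset spaces are thus identified with
\[
\mathcal{V}=\{(v,\varphi)\in\F^3\times(\F^3)^*:\ \varphi(v)=1\},
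\qquad |\mathcal{V}|=q^2(q^3-1).
\]
A coset $(v,\varphi)$ of $G_1$ meets a coset $(v',\varphi')$ of $G_2$
exactly when $\varphi(v')=\varphi'(v)=0$. This relation defines a graph
on $\mathcal{V}$ of degree $\kappa=q(q^2-1)$, with adjacency matrix $A$.
The norm to be bounded is that of $A/\kappa$ on functions of sum zero.

Suppose $\varphi(v')\varphi'(v)\neq1$. Then
$\ker\varphi\cap\ker\varphi'$ is a line complementary to the span of
$v,v'$, so the two vertices have exactly $q-1$ common neighbours.

For fixed $(v,\varphi)$, let $\nu$ count the remaining vertices
$(v',\varphi')$. Taking $(v,\varphi)=(e_1,e_1^*)$, these are the
solutions of $v_1'\varphi_1'=1$ and $v_2'\varphi_2'+v_3'\varphi_3'=0$.
So $\nu=(q-1)(q^3+q^2-q)$.

Let $J$ be the all-ones matrix. Each row of $A^2$ has sum $\kappa^2$, so
the absolute values in a row of $A^2-(q-1)J$ sum to at most
\[
\kappa^2-(q-1)|\mathcal{V}|+2(q-1)\nu
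=(q-1)^2(3q^3+2q^2-2q)\le 3\kappa^2/q.
\]
This bounds the norm of that symmetric matrix. Since $J$ vanishes on
functions of sum zero, the lemma follows.
\end{proof}

\begin{theorem}\label{logd}
Let $n$ be even and $d=q^n$. The chain $H_{\det}$ is frustration-free,
with unique ground state $\Psi$ and gap at least $1-2\sqrt{3/q}>1/2$.
Its entropy at the middle cut is at least
\[
\frac{\log^2 d}{4\log q}.
\]
In particular $S(d,1/2)\ge c\log^2d$ for all large $d$, and (B) is false.
\end{theorem}
\begin{proof}
The $G_j$ generate $GL_n(\F)$. Hence $H_{\det}\psi=0$ if and only if
$\psi(Xg)=\chi(\det g)\psi(X)$ for all $X$ and $g$. If $X$ is singular,
there is a $g$ of non-square determinant with $Xg=X$, so $\psi(X)=0$. If
$X$ is invertible, $\psi(X)=\chi(\det X)\psi(1)$. Thus the kernel is
$\C\Psi$.

Put $\epsilon=\sqrt{3/q}$. Decompose the pair $h_j,h_{j+1}$ into
irreducible blocks, of dimension one or two. On a two-dimensional block
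$h_j+h_{j+1}$ has eigenvalues $1\pm\cos\theta$, and
$0\le\cos\theta\le\epsilon$ by lemma \ref{angle}. So
$(h_j+h_{j+1})^2\ge(1-\epsilon)(h_j+h_{j+1})$, that is,
\[
h_jh_{j+1}+h_{j+1}h_j\ge-\epsilon(h_j+h_{j+1}).
\]
For $|i-j|>1$ the projections commute, and $h_ih_j\ge0$. Summing gives
$H_{\det}^2\ge(1-2\epsilon)H_{\det}$, which is the bound on the gap. The
entropy bound is lemma \ref{schmidt} with $k=n/2$.
\end{proof}

\section{An Invariant State on Coloured Bracket Words}\label{brackets}
From now on $q=53$ and $n=mL$, where $m\ge1$ and $L\ge4$ is even. We
spread each column over $L$ cells. To test $P_j$, the entries of two
columns must then be brought together. A single moving head would take
about $L^2$ steps to do so. This suggests a gap of $L^{-4}$, which only
matches (A). We let a random bracket word move all the entries at once,
and obtain a gap of nearly $L^{-3}$. The passage of two registers in step
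through a junction is taken from \cite{GH10}. For height functions used
as clocks, see \cite{BT14}.

Take $n$ consecutive \emph{blocks} of $L$ \emph{cells}. Each cell holds a
bracket, $\alpha$ or $\beta$, and a \emph{colour} in $\F^m$. Let
$\mathcal{K}$ be the Hilbert space with the colourings of the cells as an
orthonormal basis. Cut each column of a matrix $X$ into $L$ pieces of $m$
entries. In the \emph{rest layout} of $X$ the brackets read
\[
\alpha^L\beta^L\alpha^L\beta^L\cdots,
\]
and block $j$ is coloured by the pieces of column $j$. They appear in
their natural order for odd $j$, and in reverse order for even $j$. A
cell is \emph{native} if its bracket is as in the rest layout, and
\emph{foreign} otherwise.

\emph{Junction} $j$ lies between the blocks $j$ and $j+1$. In the rest
layout, the $i$th cell to its left and the $i$th cell to its right hold
pieces from the same $m$ rows. We say these pieces have \emph{depth} $i$
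at this junction. Their brackets form a matched pair of the Dyck word
$\alpha^L\beta^L$, with $\alpha$ and $\beta$ exchanged when $j$ is even.

Junction $j$ has a state $\tau_j$ in
\[
\mathcal{T}=\{\circ\}\cup(G\times\{0,\ldots,L\}).
\]
It is \emph{idle} if $\tau_j=\circ$, and \emph{busy} otherwise. Put
$k_j=k$ if $\tau_j=(g,k)$, and $k_j=0$ if the junction is idle or
$j\in\{0,n\}$. A \emph{configuration} $x$ consists of the junction
states, the brackets, and the position of one \emph{token} in each block,
subject to two conditions:
\begin{itemize}
\item[(i)] Both cells next to a busy junction hold tokens.
\item[(ii)] Block $j$ has exactly $k_{j-1}+k_j$ foreign cells.
\end{itemize}
By (i), adjacent junctions are never both busy. We consider only
sequences $\tau=(\tau_j)$ with this property. The configurations with a
given $\tau$ form its \emph{fibre}.

There are five kinds of \emph{moves} $x\to x'$. Each comes with a unitary
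$u$ on $\mathcal{K}$, which is the identity unless stated otherwise.
\begin{enumerate}
\item A native cell and a foreign cell immediately to its right, in the
same block, exchange their brackets and colours.
\item In a block with no busy junction, the token steps one cell to the
right, staying in the block.
\item An idle junction with tokens in both adjacent cells passes to
$(g,0)$, for any $g\in G$.
\item A junction in state $(g,k)$ with both adjacent cells native passes
to $(g,k+1)$. These two cells exchange brackets, so both become foreign.
Their colours, viewed as an $m\times2$ matrix $(a|a')$, are replaced by
$(a|a')g^{-1}$.
\item A junction in state $(g,L)$, $g\ne1$, passes to $(1,L)$. Here $u$
is the scalar $\chi(\det g)$.
\end{enumerate}

Next we choose weights. For integers $e(0),\ldots,e(L)$, put
\[
z(\circ)=1,\qquad z(g,k)=2^{e(k)}\binom Lk^2L^{-2}.
\]
We choose these integers so that
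\begin{equation}\label{activity}
\frac cL\le z(g,k)\le\frac1{4|G|(L+1)}.
\end{equation}
This requires $\log\binom Lk$ only up to a bounded error. By Stirling's
formula, we may therefore take $e(k)$ computable in time polynomial in
$\log L$. Note that $e(0)$ and $e(k+1)-e(k)$ are $O(\log L)$, and that
$\sum_{t\ne\circ}z(t)\le1/4$.

Let $\pi$ be the probability on configurations proportional to
$\prod_{j\text{ busy}}2^{e(k_j)}$. On a fibre it is uniform, and the
blocks are independent. A block next to a junction in state $(g,k)$ is
described by a uniform $k$-subset of its cells, the foreign ones. Any
other block is described by a uniform $1$-subset, its token. Counting
these subsets shows that the law of $\tau$ is
\begin{equation}\label{marginal}
\mu(\tau)\ \propto\ \prod_j z(\tau_j).
\end{equation}

Let $\mathcal{H}$ be the space of $\mathcal{K}$-valued functions on
configurations, with $\|\psi\|^2=\sum_x\|\psi(x)\|^2$. Define the
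Hamiltonian $H_{\rm br}$ on $\mathcal{H}$ by
\begin{equation}\label{ham}
\langle\psi,H_{\rm br}\psi\rangle
=\sum_{x\to x'}\frac{\|\psi(x')-\sqrt\rho\,u\psi(x)\|^2}{1+\rho},
\qquad \rho=\frac{\pi(x')}{\pi(x)}.
\end{equation}

To separate the colours from the brackets, we define a unitary
$V_x:\mathcal{M}\to\mathcal{K}$ for each configuration $x$. It sends the
basis vector of a matrix $X$ to the following colouring. Blocks with no
busy junction are coloured as in the rest layout. If $\tau_j=(g,k)$,
first multiply the pairs of pieces of depths $1,\ldots,k$ in the columns
$j,j+1$ on the right by $g^{-1}$. Then, in each of the two blocks and
reading away from the junction, give the native cells the pieces of
depths $k+1,\ldots,L$, and the foreign cells those of depths
$k,k-1,\ldots,1$.

\begin{proposition}\label{gauge}
Write $\psi(x)=\sqrt{\pi(x)}\,V_xf(x)$, with $f(x)\in\mathcal{M}$. Then
$\langle\psi,H_{\rm br}\psi\rangle$ equals
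\begin{equation}\label{form}
\cE=\sum_{x\to x'}
\Big(\frac1{\pi(x)}+\frac1{\pi(x')}\Big)^{-1}\|f(x')-Uf(x)\|^2 .
\end{equation}
Here $U=1$ for moves 1--4. For move 5 at junction $j$, $U=U_g$ with $g$
viewed in $G_j$. In particular, $H_{\rm br}$ annihilates the unit vector
\[
\Omega(x)=\sqrt{\pi(x)}\,V_x\Psi .
\]
\end{proposition}
\begin{proof}
Substitution in (\ref{ham}) gives (\ref{form}) with $U=V_{x'}^*uV_x$.
Move 1 preserves the order of the native colours and the order of the
foreign colours. Moves 2 and 3 do not change $V_x$. In move 4 the two
cells hold the pieces of depth $k+1$. These are multiplied by $g^{-1}$
and become the foreign pieces nearest the junction. So $uV_x=V_{x'}$ in
all four cases.

In move 5 all rows have been multiplied by $g^{-1}$. Hence $V_{x'}^*V_x$
sends the basis vector of $X$ to that of $Xg^{-1}$, and $U=U_g$.
Finally, $U_g\Psi=\Psi$.
\end{proof}

\section{No Other States of Low Energy}\label{gap}
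Set $R=L^3\log^3L$. This section is devoted to the following bound, which
is uniform in $m$.

\begin{theorem}\label{brgap}
The kernel of $H_{\rm br}$ is $\C\Omega$, and its gap is at least $c/R$.
\end{theorem}

The proof has three steps. We condition on the junction states, and show
that a function $f$ of low energy is close to its average on each fibre.
We then compare the averages along cycles of states of one junction,
which tests the projections $h_j$. Last, we combine the junctions and use
theorem \ref{logd}.

Let $w$ be a uniform $k$-subset of $\{1,\ldots,L\}$, and let $s_i$ be the
transposition of $i$ and $i+1$. For a function $f$ with values in a
Hilbert space, put
\[
\cD(f)=\sum_{i<L}\E\|f(s_iw)-f(w)\|^2.
\]

\begin{lemma}\label{shuffle}
$\E\|f-\E f\|^2\le L^3\cD(f)$.
\end{lemma}
\begin{proof}
By bubble sort, any permutation $s$ is a product of at most $L^2$ of the
$s_i$, each used at most $L$ times. The law of $w$ is invariant, so
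Cauchy--Schwarz gives $\E\|f(sw)-f(w)\|^2\le L^3\cD(f)$. For uniform $s$,
the subsets $sw$ and $w$ are independent.
\end{proof}

The next lemma is the source of the gain over a single head. Fixing the
brackets at a junction has a cost that is nearly linear in $L$.

\begin{lemma}\label{corner}
Let $w,w'$ be independent uniform $k$-subsets. Let $A_i=\{i\in w\}$ and
$A_i'=\{i\in w'\}$ for all $i$, or let all these events be replaced by
their complements. Suppose their common probability $p$ is positive. Then
for $f=f(w,w')$,
\[
\|\E[f\mid A_1\cap A_1']-\E f\|^2
\le\frac{CL\log^2L}{p}\,\big(\cD(f)+\cD'(f)\big),
\]
where $\cD$ acts on $w$ and $\cD'$ on $w'$.
\end{lemma}
\begin{proof}
Put $y_{i,l}=\E[f\mid A_i\cap A'_l]$. Since
$\sum_i1_{A_i}=\sum_l1_{A_l'}=pL$, the mean of $y$ over the $L\times L$
grid is $\E f$. As $s_i$ maps $A_i$ onto $A_{i+1}$, Jensen's inequality
gives
\[
\|y_{i+1,l}-y_{i,l}\|^2
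\le p^{-2}\,\E\big[1_{A_l'}\|f(s_iw,w')-f(w,w')\|^2\big].
\]
Let $Y$ be the sum of the squared differences of $y$ over all edges of
the grid. Summing the last inequality, and its analogue for $w'$, gives
$Y\le(L/p)(\cD(f)+\cD'(f))$.

Let $\bar y_r$ be the mean of $y$ on $\{1,\ldots,r\}^2$. The Laplacian of
this square has gap $2-2\cos(\pi/r)\ge r^{-2}$, so
$\sum_{i,l\le r}\|y_{i,l}-\bar y_r\|^2\le r^2Y$. Hence
$\|\bar y_{\lceil r/2\rceil}-\bar y_r\|^2\le4Y$. Halving repeatedly from
$r=L$, we get $\|y_{1,1}-\bar y_L\|\le2\lceil\log_2L\rceil\sqrt Y$.
\end{proof}

Now let $f$ and $\cE$ be as in proposition \ref{gauge}, and let
$\bar f(\tau)$ be the average of $f$ on the fibre of $\tau$. In this
fibre, the moves inside one block contribute $\frac14\mu(\tau)\cD(f)$ to
$\cE$. Here $\cD$ acts on the subset describing that block, and is
averaged over the other blocks. For a product measure, the variance is at
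most the sum of the expected variances in the single coordinates. So
lemma \ref{shuffle} gives
\begin{equation}\label{fibre}
\E_\pi\|f-\bar f\|^2\le4L^3\cE .
\end{equation}

Let $I_j$ be the set of sequences $\sigma$ in which none of the junctions
$j-1,j,j+1$ is busy. For $\sigma\in I_j$ and $t\in\mathcal{T}$, let
$\sigma^t$ be $\sigma$ with its $j$th entry replaced by $t$. Let
$\cE_{j,\sigma}$ be the part of (\ref{form}) due to moves at junction
$j$, or inside the blocks $j,j+1$, that start in the fibre of some
$\sigma^t$. No move is counted more than twice, so
\begin{equation}\label{twice}
\sum_j\sum_{\sigma\in I_j}\cE_{j,\sigma}\le2\cE .
\end{equation}

\begin{lemma}\label{cycle}
For all $\sigma\in I_j$ and $t\in\mathcal{T}$,
\[
\mu(\sigma)\|\bar f(\sigma^t)-\bar f(\sigma)\|^2\le CR\,\cE_{j,\sigma},
\qquad
\mu(\sigma)\|h_j\bar f(\sigma)\|^2\le CR\,\cE_{j,\sigma}.
\]
\end{lemma}
\begin{proof}
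Consider a transition $t\to t'$ of junction $j$. The corresponding moves
form a bijection from a subset $A$ of the fibre of $\sigma^t$ onto a
subset $A'$ of the fibre of $\sigma^{t'}$. Number the cells of the two
blocks starting from the junction. Then each of $A,A'$ is a whole fibre
or an event as in lemma \ref{corner}. Their conditional probabilities are
$p^2$ and $p'^2$, where
\[
(p,p')=\Big(\frac1L,\,1\Big),\qquad
\Big(\frac{L-k}L,\,\frac{k+1}L\Big),\qquad(1,1)
\]
for moves 3, 4 and 5 respectively. By (\ref{marginal}),
$\mu(\sigma^t)=z(t)\mu(\sigma)$.

Let $\cE_{tt'}$ be the part of $\cE_{j,\sigma}$ due to these moves and to
the moves within the two fibres. Average $f$ over the other blocks and
apply lemma \ref{corner}. This gives
\[
\mu(\sigma)\|\E[f\mid A]-\bar f(\sigma^t)\|^2
\le\frac{CL\log^2L}{p\,z(t)}\,\cE_{tt'},
\]
and the same for $A',p',t'$. Since $\pi$ is constant on each fibre,
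Jensen's inequality and (\ref{form}) give
\[
\|\E[f\mid A']-U\,\E[f\mid A]\|^2
\le\Big(\frac1{\pi(A)}+\frac1{\pi(A')}\Big)\cE_{tt'}.
\]
We have $\pi(A)=p^2z(t)\mu(\sigma)$ and $p\ge1/L$, and likewise for $A'$.
Together these bounds give
\begin{equation}\label{edge}
\mu(\sigma)\|\bar f(\sigma^{t'})-U\bar f(\sigma^t)\|^2
\le R_{tt'}\,\cE_{tt'},
\end{equation}
where
\[
R_{tt'}=CL\log^2L\,\Big(\frac1{p\,z(t)}+\frac1{p'z(t')}\Big).
\]
By (\ref{activity}), the sum of $R_{tt'}$ over all transitions is at most
\[
CL^2\log^2L\,\sum_{k=1}^L\frac Lk\le CR .
\]
Along a simple path or cycle in $\mathcal{T}$, the $\cE_{tt'}$ sum to at
most $2\cE_{j,\sigma}$.

The first claim now follows from (\ref{edge}) by Cauchy--Schwarz along
the path $\circ,(g,0),\ldots,(g,k)$. For $g\ne1$, apply the same argument
to the cycle
\[
\circ,\ (g,0),\ldots,(g,L),\ (1,L),\ldots,(1,0),\ \circ .
\]
Exactly one of its steps has $U=U_g$, and the others have $U=1$. So
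$\mu(\sigma)\|(1-U_g)\bar f(\sigma)\|^2\le CR\,\cE_{j,\sigma}$. Averaging
over $g\in G_j$ gives the second claim.
\end{proof}

Let $r_j\tau$ be $\tau$ with junction $j$ made idle, and put
\[
\delta_j=\E_\mu\|\bar f(\tau)-\bar f(r_j\tau)\|^2.
\]
We take $r_0$ and $r_n$ to be the identity. The next lemma is the
standard coupling argument under Dobrushin's condition.

\begin{lemma}\label{dobrushin}
$\E_\mu\|\bar f-\E_\mu\bar f\|^2\le2\sum_j\delta_j$.
\end{lemma}
\begin{proof}
Consider the reversible Markov chain that picks one of the $n-1$
junctions uniformly and resamples it from $\mu$, given the others. The
new state is idle if a neighbour is busy. Otherwise it has law
proportional to $z$, and is idle with probability at least $4/5$.

Couple two copies by picking the same junction in both. The new states
can be made equal if the neighbours agree, and equal with probability at
least $4/5$ in any case. The expected Hamming distance is thus multiplied
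by at most $1-\frac3{5(n-1)}$. Lipschitz constants contract by the same
factor, so it bounds the eigenvalue of every non-constant eigenfunction.

It follows that the variance of $\bar f$ is at most $5/3$ times the sum
over $j$ of its expected conditional variances in $\tau_j$. The $j$th of
these is at most $\delta_j$, because $\bar f(r_j\tau)$ does not depend on
$\tau_j$.
\end{proof}

\noindent{\bf Proof of theorem \ref{brgap}:}
Multiply the first bound of lemma \ref{cycle} by $z(t)$, and sum over
$t\neq\circ$, $\sigma$ and $j$. By (\ref{twice}),
\begin{equation}\label{deltas}
\sum_j\delta_j\le CR\,\cE .
\end{equation}
The image of $\mu$ under any $r_i$ is at most $\frac54\mu$, and
$r_{j-1}r_jr_{j+1}$ takes values in $I_j$. Making these three junctions
idle one at a time, we get
\[
\E_\mu\|h_j\bar f\|^2\le C(\delta_{j-1}+\delta_j+\delta_{j+1})
+C\sum_{\sigma\in I_j}\mu(\sigma)\|h_j\bar f(\sigma)\|^2 .
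\]
Let $Q$ be the projection on $\Psi$. Sum over $j$, and use theorem
\ref{logd}, (\ref{deltas}) and the second bound of lemma \ref{cycle}:
\begin{equation}\label{logical}
\E_\mu\|(1-Q)\bar f\|^2\le2\sum_j\E_\mu\|h_j\bar f\|^2\le CR\,\cE .
\end{equation}
Finally, write
\[
f-Q\,\E_\pi f=(f-\bar f)+(1-Q)\bar f+Q(\bar f-\E_\mu\bar f).
\]
The first two terms have mean square at most $CR\,\cE$, by (\ref{fibre})
and (\ref{logical}). So does the third, by lemma \ref{dobrushin} and
(\ref{deltas}). The constant function $Q\,\E_\pi f$ corresponds to a
multiple of $\Omega$. Hence the squared distance from $\psi$ to
$\C\Omega$ is at most $CR\langle\psi,H_{\rm br}\psi\rangle$.
\hfill$\Box$

\section{Reduction to Bounded Local Dimension}
It remains to realize $H_{\rm br}$ on a chain whose local dimension does
not grow with $L$. This will give our main result.

\begin{theorem}\label{main}
There are $d_0$, $\Delta_0>0$ and $C$ such that for all $d\ge d_0$ and
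$0<\Delta\le\Delta_0$,
\[
S(d,\Delta)\ \ge\ \frac{\Delta^{-2/3}\,\log^2 d}{\log^C(1/\Delta)} .
\]
In particular (A) is false, even if logarithmic factors are allowed.
\end{theorem}

We first make the conditions on a configuration local, by storing heights
in the cells. We then replace each of the resulting large sites by a
short track of small ones.

Consider a row of sites of the form $(\C^2)^{\otimes b}\otimes\C^{D_i}$,
with $b\ge3$ and $D_i\le D$. The first two qubits of a site, together
with $\C^{D_i}$, form its \emph{port}. Let $B\ge b$. An operator on two
adjacent sites is a \emph{simple term} if it has the form
\[
(W\otimes W')^*K(W\otimes W'),
\]
where $0\le K\le1$ acts on the two ports, and $W,W'$ are products of at
most $B$ two-qubit gates within the respective sites. A
\emph{$(B,D)$-Hamiltonian} is a sum of simple terms, with at most $B$ for
each pair of adjacent sites.

\begin{lemma}\label{encode}
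There is a $(B,D)$-Hamiltonian with $B\le\log^CL$ and $D=q^{2m}$ that has
a one-dimensional kernel, gap at least $c/R$, and entropy at least
$\frac45(n^2/4-m)\log q$ at some cut.
\end{lemma}
\begin{proof}
Each junction forms a site together with its two adjacent cells. Every
other cell is a site by itself. The factor $\C^{D_i}$ holds the colours.

In block $j$ we define two heights on the edges of the cells. The first
runs from $-k_{j-1}$ to $k_j$, rising by one across each foreign cell.
The second runs from $0$ to $1$, rising across the token. The
\emph{label} of a site records its junction state, if any, and the
bracket, the token and the heights at both edges of each of its cells. A
label has $O(\log L)$ bits. The remaining qubits are work qubits, and
include the two port qubits.

A sequence of labels describes a configuration exactly when two
requirements hold. Each label must have the stated increments and
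boundary values, and satisfy (i). Adjacent labels must also agree on
their common heights. We add a penalty of $1$ for each non-zero work
qubit, each inconsistent label, and each bit in which two common heights
differ. Computing these tests with reversible circuits makes them simple
terms, diagonal in the standard basis. Their common kernel is
$\mathcal{H}$, and their sum is at least $1$ on $\mathcal{H}^\perp$.

Group the moves by their place, their kind, the element $g$ and the ratio
$\rho$. By the choice of $e(k)$, there are $O(\log L)$ groups at each
place. Moves 3--5 change the label of one site, and moves 1--2 change
those of two adjacent sites. No other height changes.

For a given group, each site involved changes its label $\lambda$ to
$\phi(\lambda)$, where $\phi$ is a partial injection with disjoint domain
and range. A configuration admits the move exactly when the labels
involved lie in the domains. It is the result of the move exactly when
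they lie in the ranges. At each such site, consider the map
\[
\lambda\mapsto(\lambda,0),\qquad\phi(\lambda)\mapsto(\lambda,1)
\qquad(\lambda\in\operatorname{dom}\phi),
\]
which sends every other label $\lambda$ to $(\lambda,2)$. This map and
its inverse are computable in time polynomial in $\log L$. By Bennett's
method \cite{B73}, it is performed in place by a reversible circuit $W$
of size polynomial in $\log L$. The circuit writes the flag $0,1,2$ in
the port qubits and restores the other work qubits.

Let $K$ be the projection on the ports with quadratic form
$\|\xi_1-\sqrt\rho\,u\xi_0\|^2/(1+\rho)$, where $\xi_i$ is the component
in which all the flags involved equal $i$. The resulting simple term
preserves $\mathcal{H}$, and hence $\mathcal{H}^\perp$. On $\mathcal{H}$
it is the contribution of the group to (\ref{ham}). The total Hamiltonian
therefore equals $H_{\rm br}$ on $\mathcal{H}$ and is at least $1$ on
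$\mathcal{H}^\perp$. Theorem \ref{brgap} gives its kernel and gap.

Now cut next to the site of junction $n/2$, and measure all the labels in
the state $\Omega$. Local measurements do not increase the entanglement
entropy on average. With probability at least $4/5$ this junction is
idle. In that case the colours are in the state $V_x\Psi$, and $V_x$ is a
tensor product of unitaries for the first and the last $n/2$ blocks. Our
cut differs from that division by one cell, of dimension $q^m$. Lemma
\ref{schmidt} now gives the entropy bound.
\end{proof}

The next lemma uses Kitaev's history states \cite{KSV02}, with a sweeping
head as in \cite{AGIK09}. Each site gets its own clock, so the loss in
the gap does not depend on the number of sites.

\begin{lemma}\label{reduce}
Let $H$ be a $(B,D)$-Hamiltonian with kernel $\C\Omega$ and gap at least
$\gamma$, where $\gamma\le1$. Suppose $\Omega$ has entropy $S_0$ at some
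cut. Then
\[
S(CD^3,\ \gamma B^{-C})\ge S_0-CB^3\log(2D).
\]
\end{lemma}
\begin{proof}
Put $T_0=6B(b-1)$ and $\Lambda=b+2BT_0$. Replace each site by a
\emph{track} with positions $1,\ldots,\Lambda$. The qubits $3,\ldots,b$
are stored at the positions $1,\ldots,b-2$. The track has a pointer at a
position $p\ge b$, and a head at a position $y\le p$. The head carries a
direction $\pm$ and the port.

Each position records whether it is before, at or after the pointer, and
likewise for the head. Its dimension is at most $CD$. The valid clock
states $(p,y,\pm)$ are then singled out by nearest-neighbour conditions,
and we add a penalty of $1$ for each violated condition. The steps
\[
(p,p,-)\to\cdots\to(p,1,-)\to(p,1,+)\to\cdots\to(p,p,+)\to(p+1,p+1,-)
\]
form \emph{round} $p$. Such steps arrange all the valid clock states in
one path, from $(b,b,-)$ to $(\Lambda,\Lambda,+)$. It has
$T\le2\Lambda^2$ vertices. Each step, and its reverse, is recognized and
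performed on two adjacent positions.

When the head moves right from a position $y\le b-2$, it swaps its first
qubit with the qubit stored there. The last step of round $p$ applies a
gate $v_p$ of our choice to the two qubits of the head. A round thus
permutes all qubits but the second in a cycle of length $b-1$, and then
applies $v_p$. In $b-1$ rounds we can therefore apply any gate to the
second qubit and one other. Three such gates give an arbitrary two-qubit
gate. So $T_0$ rounds suffice for any product of at most $2B$ two-qubit
gates.

Call the positions $b+iT_0$, $1\le i\le2B$, \emph{stations}. Lay the
tracks on a common line, shifting track $j$ by $jBT_0$. The last $B$
stations of track $j$ then coincide with the first $B$ stations of track
$j+1$. Each point of the line lies on at most three tracks, so its
dimension is at most $CD^3$. These points are the sites of the new chain.

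Give each simple term on the old sites $j,j+1$ its own common station.
Choose the $v_p$ so that, for each station $p$ in use, the product of the
gates up to the clock state $(p,p,-)$ is the circuit $W$ or $W'$ of that
term.

Let $\Theta_j$ be the sum of the penalties of track $j$ and of the
nearest-neighbour projections enforcing its steps. These preserve the
valid subspace. There the quadratic form of $\Theta_j$ is
$\frac12\sum_t\|\psi_{t+1}-u_t\psi_t\|^2$, where $u_t$ is the gate of
step $t$. This is unitarily equivalent to half the Laplacian of a path.
So $\ker\Theta_j$ is the range of the isometry
\[
J_j\xi=T^{-1/2}\sum_{t=1}^T|t\rangle\otimes u_{t-1}\cdots u_1\xi,
\]
and $\Theta_j\ge T^{-2}(1-\Pi_j)$, where $\Pi_j=J_jJ_j^*$.

At the station of a simple term, add an operator that acts as $K$ on the
two ports if both heads and both pointers are there, with both directions
$-$. It is zero otherwise. Let $\Gamma_j$ be the sum of these operators
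for the tracks $j,j+1$. Then $0\le\Gamma_j\le B$, and the compression of
$\Gamma_j$ by $J_j\otimes J_{j+1}$ is $T^{-2}$ times the sum of the
corresponding terms of $H$. With $J=\bigotimes_jJ_j$, the positive
operator
\[
\widetilde H=\sum_j\Theta_j+\sum_j\Gamma_j
\]
therefore annihilates $J\Omega$. After division by an absolute constant,
it is a chain in the sense of the introduction.

To bound its gap, put $\widehat\Pi_j=\Pi_j\Pi_{j+1}$ and
\[
H'=\sum_j(1-\Pi_j)+\sum_j\widehat\Pi_j\Gamma_j\widehat\Pi_j .
\]
This operator commutes with every $\Pi_j$. It is equivalent to $T^{-2}H$
on the range of $J$, and is at least $1$ on the orthogonal complement. So
its kernel is $\C J\Omega$, and its gap is at least $\gamma T^{-2}$.
Moreover,
\[
\widehat\Pi_j\Gamma_j\widehat\Pi_j
\le2\Gamma_j+2(1-\widehat\Pi_j)\Gamma_j(1-\widehat\Pi_j)
\le2\Gamma_j+2B(2-\Pi_j-\Pi_{j+1}),
\]
whence $H'\le CBT^2\widetilde H$. Thus $\ker\widetilde H=\C J\Omega$, and
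the gap of $\widetilde H$ is at least
$c\gamma/(BT^4)\ge\gamma B^{-C}$.

Since $J$ is a product of isometries, $J\Omega$ has entropy $S_0$ between
the tracks that come from the two sides of the given cut. This division
differs from a cut of the line at $O(\Lambda)=O(B^3)$ points. By
subadditivity, the two entropies differ by at most $CB^3\log(2D)$.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}:}
Combine lemmas \ref{encode} and \ref{reduce}, recalling that $n=mL$ and
$q=53$. There is a constant $C_1$ such that, for all large even $L$ and
all $m\ge1$,
\[
S\Big(C_1q^{6m},\ \frac1{L^3\log^{C_1}L}\Big)
\ge\frac45\Big(\frac{m^2L^2}4-m\Big)\log q-m\log^{C_1}L
\ge\frac{m^2L^2}2 .
\]
Given large $d$ and small $\Delta$, take the largest $m$ with
$C_1q^{6m}\le d$, and the largest even $L$ with
$L^3\log^{C_1}L\le1/\Delta$. Then $m\ge c\log d$ and
$L\ge c\,\Delta^{-1/3}\log^{-C_1/3}(1/\Delta)$. The theorem follows.
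\hfill$\Box$

\end{document}
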